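\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\GL}{\mathrm{GL}^+}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf\Large A regularity theory of special holonomy\\[1mm] for continuous metrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip3mm
{\small
{\sc Abstract.}
Calabi--Yau, hyperk\"ahler, quaternion-K\"ahler (in dimension at least $12$), $G_2$- and $\mathrm{Spin}(7)$-structures are defined by closed differential forms, so their equations make sense for measurable coefficients. We prove that every weak solution whose metric is continuous becomes real analytic after a bi-Lipschitz change of coordinates. No modulus of continuity and no weak derivative is assumed, and it suffices that the metric lie within a universal distance of a smooth one. On a closed manifold the continuous solutions are exactly the uniform limits of smooth ones. Under a similar bound on the metrics, weak limits of approximate solutions are solutions. This gives an existence criterion for special holonomy which requires only that the torsion be small in $L^1$.
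}

\section{Introduction}

A metric with holonomy contained in $\mathrm{SU}(m)$, $\mathrm{Sp}(m)$, $\mathrm{Sp}(m)\mathrm{Sp}(1)$ ($m\ge3$), $G_2$ or $\mathrm{Spin}(7)$ can be described without mentioning a connection. One prescribes a collection $\Phi$ of differential forms of a fixed algebraic type, which determines a metric $g_\Phi$, and requires $d\Phi=0$ (cf.\ \cite{Br}, \cite{Joyce}). For $G_2$, for instance, this is the system $d\varphi=0$, $d{*_\varphi}\varphi=0$ for a positive $3$-form $\varphi$. All the nonlinearity lies in the pointwise constraint. The equations therefore have a meaning in distributions as soon as $\Phi$ is bounded and measurable. In this they differ from the Einstein equations which they imply, whose usual weak formulation needs a metric with square integrable derivatives (\cite{GT}).

The known regularity theory rests on harmonic coordinates. Classical solutions are Einstein, hence analytic in such coordinates by the theorem of DeTurck and Kazdan \cite{DK}. Harmonic coordinates still exist for H\"older metrics (\cite{Tay}, \cite{JLS}), and since the equations are elliptic modulo diffeomorphisms (\cite{Goto}), H\"older solutions can be treated by standard methods. For continuous coefficients this route is blocked at the first step, because harmonic functions need not even be Lipschitz (\cite{JMV}). Anderson's theory \cite{And} applies to uniform limits of smooth Einstein metrics, but a weak solution is not given as such a limit, and mollifying it destroys the algebraic constraint. Nor is rigidity a foregone conclusion. Isometric immersions are flexible in class $C^1$, and the equation $d{*_\varphi}\varphi=0$ on its own satisfies an $h$-principle (\cite{CN}).

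A related difficulty arises in existence theory. Torsion-free $G_2$-structures are the critical points of Hitchin's volume functional \cite{Hit2}, and one would like to obtain them from almost critical sequences, for example along the Laplacian flow (\cite{Br2}; see \cite{Don} for a survey). Such sequences come with integral control of the torsion only. Joyce's perturbation theorem \cite{Joyce} needs bounds on curvature, on the injectivity radius and on stronger norms of the torsion, and the stability theorem of Lotay and Wei \cite{LW} starts near a given solution.

Two questions thus remain which, to our knowledge, have been open for all of the above groups. Is every continuous solution a smooth solution written in bad coordinates? And do approximate solutions converge to a solution if their metrics are controlled only in the supremum norm?

We answer both in the affirmative. By Theorem \ref{atlas}, a measurable solution whose metric is within a universal distance $\delta_0$ of some smooth metric is analytic in a bi-Lipschitz equivalent atlas. This covers all continuous metrics. By Theorem \ref{smoothing}, on a closed manifold such a solution is a limit of smooth ones on the original smooth manifold. Theorem \ref{limit} shows that approximate solutions whose metrics stay within a universal distance of a fixed one subconverge weakly to a solution. Examples \ref{examples} show that the change of coordinates need not be differentiable, and that mere boundedness of the metric is not enough.

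The central object is introduced in Definition \ref{excess}. We express $\Phi$ in the coframe $du^1,\dots,du^n$ given by $n$ harmonic functions, before these are known to be coordinates, and measure the oscillation of the coefficients in a distance that is invariant under linear maps. This oscillation is shown to decay although that of $du$ need not. The renormalization of harmonic functions by one matrix at each scale goes back to Cheeger and Naber \cite{ChN}, and the use of sharp maximal functions in estimates of this kind to Iwaniec \cite{Iw}.

\section{Notation and conventions, the smooth theory}\label{notation}

By $M$ we denote a connected oriented smooth manifold of dimension $n$, and by $\GL$ the group of $n\times n$ matrices of positive determinant. For a matrix $A$, $|A|$ is the operator norm and $A^*$ is the pullback of alternating forms. For a matrix valued function, $A^*$ is taken pointwise. We identify vectors and covectors in $\R^n$ and put $(v\otimes\xi)a=\langle\xi,a\rangle v$. For metrics, $|g-g_0|\le\delta$ means that $(1-\delta)g_0\le g\le(1+\delta)g_0$ almost everywhere.

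We fix one of the following collections $\Phi_0$ of constant forms on $\R^n$, written in the standard notation of \cite{Joyce}:
\[
\begin{array}{lll}
G=\mathrm{SU}(m), & n=2m\ge4, & (\omega,\ \omega^{m-1},\ \mathrm{Re}\,\Omega,\ \mathrm{Im}\,\Omega),\\
G=\mathrm{Sp}(m), & n=4m, & (\omega_i,\ \omega_i^{2m-1})_{i=1,2,3},\\
G=\mathrm{Sp}(m)\mathrm{Sp}(1), & n=4m\ge12, & (\Theta,\ \Theta^{m-1}),\quad \Theta=\omega_1^2+\omega_2^2+\omega_3^2,\\
G=G_2, & n=7, & (\varphi,\ *\varphi),\\
G=\mathrm{Spin}(7), & n=8, & \mbox{the Cayley form}.
\end{array}
\]
Thus $\Phi_0$ is an element of a finite direct sum $\F$ of exterior powers. Only four properties will be used.
\begin{itemize}
\item[(P1)] The stabilizer of $\Phi_0$ in $\GL$ is $G\subseteq\mathrm{SO}(n)$.
\item[(P2)] The Hodge dual of each component of $\Phi_0$ is a linear combination of components of $\Phi_0$. We write this as $*\Phi_0=\mu\Phi_0$.
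\item[(P3)] If $\Phi=A^*\Phi_0$ for a smooth $\GL$-valued function $A$, and $d\Phi$ vanishes at a point, then $\nabla\Phi$ vanishes at that point. Here $\nabla$ is the Levi-Civita connection of $A^TA$.
\item[(P4)] The Lie algebra $\g$ of $G$ contains no matrix of rank two.
\end{itemize}
The first two are standard. (P3) is the classical fact that $d\Phi$ determines the intrinsic torsion (\cite{Br}, \cite{FG}, \cite{Fer}, \cite{Hit1}, \cite{Sw}). To see (P4), note that a skew matrix of rank two acts invertibly on spinors, whereas $\g$ annihilates a nonzero spinor unless $G=\mathrm{Sp}(m)\mathrm{Sp}(1)$. In that case an element of $\g$ rotates $2m$ orthogonal planes with speeds $a_j\pm b$ ($1\le j\le m$). If only one speed were nonzero, some pair would vanish, so $b=0$ and the speeds would occur in equal pairs, which is absurd.

The orbit $\cO=\{A^*\Phi_0 : A\in\GL\}\subseteq\F$ is a connected analytic submanifold. Each $P=A^*\Phi_0\in\cO$ has a metric $g_P=A^TA$ and a Hodge operator $*_P$, and $*_PP=\mu P$. The set
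\[
K=\{P\in\cO : |g_P-I|\le 1/2\}
\]
is compact. Since $G$ is compact, $\cO$ carries a complete Riemannian metric for which all maps $A^*$ ($A\in\GL$) are isometries. We fix one and denote its distance by $\varrho$. On $K$ it is comparable to the distance of $\F$.

A {\em structure} on $M$ is a collection $\Phi$ of measurable forms which in oriented charts takes its values in $\cO$ almost everywhere, with $g_\Phi$ and $g_\Phi^{-1}$ locally bounded. It is {\em torsion-free} if $d\Phi=0$ in distributions. Recall that bounded forms with bounded differential obey the Leibniz rule, and that $d$ commutes with their pullback under bi-Lipschitz maps (\cite{Wh}). In particular, the powers included in the above list impose no additional equations. At no extra cost we shall treat the equations
\begin{equation}\label{Z}
d\Phi=Z(\Phi),
\end{equation}
where each component of $Z(\Phi)$ is a fixed linear combination of wedge products of components of $\Phi$. Besides $Z=0$, these include the equations for nearly parallel $G_2$-structures and for nearly K\"ahler structures in dimension six.

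Cubes are open, with sides parallel to the axes. The cube $Q=Q(x,r)$ has centre $x$ and half side $r=r(Q)$. We put $\lambda Q=Q(x,\lambda r)$, $Q_r=Q(0,r)$ and
\[
\|f\|_{p,Q}=\Big(\frac1{|Q|}\int_Q|f|^p\Big)^{1/p},\qquad \cM_pf(x)=\sup_{Q\ni x}\|f\|_{p,Q}.
\]
The operator $\cM_p$ is bounded on $L^s$ for $p<s\le\infty$. We need two results on a real measurable function $f$ on a cube $Q$. The constants in them depend only on $n$.
\begin{itemize}
\item[(JS)] (John, Str\"omberg \cite{Str}) Let $\sigma>0$, and suppose that for each cube $Q'\subseteq Q$ there is a number $m_{Q'}$ such that $|f-m_{Q'}|\le\sigma$ on at least three quarters of $Q'$. Then $|\{x\in Q:|f-m_Q|>s\sigma\}|\le Ce^{-cs}|Q|$ for all $s>0$.
\item[(FS)] (Fefferman, Stein \cite{FS}; for this local form see \cite{Iw}) Let $f$ be integrable, let $f_{Q'}$ be its mean over $Q'$, and put $f^\#(x)=\sup_{x\in Q'\subseteq Q}\|f-f_{Q'}\|_{1,Q'}$. Then $\|f-f_Q\|_{4,Q}\le C\|f^\#\|_{4,Q}$.
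\end{itemize}

\section{Harmonic functions and basic estimates}\label{estimates}

We begin with the linear theory.

\begin{definition}
A linear map $L$ from a Euclidean space to a finite direct sum of exterior powers is called elliptic if $\xi\wedge Lw\ne0$ whenever $\xi\ne0$ and $w\ne0$.
\end{definition}

For example, $\phi\mapsto(\phi,*\phi)$ is elliptic on any sum of exterior powers.

\begin{lemma}\label{linear}
Let $L$ be elliptic, let $w,\cE\in L^2(Q)$, and suppose that $Lw-\cE$ is closed on $Q$. Then there is a constant $w_0$ with $|w_0|\le C(\|w\|_{2,Q}+\|\cE\|_{2,Q})$ such that
\[
\|w-w_0\|_{2,\vartheta Q}\le C\vartheta\|w\|_{2,Q}+C\vartheta^{-n}\|\cE\|_{2,Q}\qquad(0<\vartheta\le1/2).
\]
The constant $C$ is uniform on compact sets of elliptic maps.
\end{lemma}

\begin{proof}
We may assume $Q=Q_1$. Put $\sigma(\xi)w=\xi\wedge Lw$ and define $w_1$ by its Fourier transform,
\[
\hat w_1=(\sigma^T\sigma)^{-1}\sigma^T\big(\xi\wedge\widehat{1_Q\cE}\big).
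\]
Then $\|w_1\|_{2,Q}\le C\|\cE\|_{2,Q}$, and on $Q$ the function $w_2=w-w_1$ solves the elliptic system $L^Td^*dLw_2=0$ with constant coefficients. Hence $|w_2|+|\nabla w_2|\le C\|w_2\|_{2,Q}$ on $Q_{1/2}$. Take $w_0=w_2(0)$.
\end{proof}

For $P\in\cO$ we set
\[
N(P)=(P,\ *_Pdy^1,\dots,*_Pdy^n),
\]
where $y^1,\dots,y^n$ are the standard coordinates. For a structure $\Psi$ on an open subset of $\R^n$, the equation $dN(\Psi)=0$ says that $\Psi$ is torsion-free and that the coordinates are harmonic. For the Ricci-flat groups, the first half of the next proof can be replaced by a reference to \cite{Goto}.

\begin{lemma}\label{elliptic}
The derivative $DN(P)$ is elliptic on $T_P\cO$ for every $P\in\cO$.
\end{lemma}

\begin{proof}
$N(A^*P)$ differs from $A^*N(P)$ by an invertible linear recombination of the last $n$ components. So we may take $P=\Phi_0$. The tangent vectors are $X\cdot\Phi_0=\frac d{dt}\big|_0(I+tX)^*\Phi_0$, and $X\cdot\Phi_0=0$ if and only if $X\in\g$. Let $|\xi|=1$ and $\xi\wedge DN(\Phi_0)(X\cdot\Phi_0)=0$.

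We first deduce from $\xi\wedge(X\cdot\Phi_0)=0$ that $X\in\g+\R^n\otimes\xi$. Since $(v\otimes\xi)\cdot\Phi_0=\xi\wedge i_v\Phi_0$, we may subtract a suitable $v\otimes\xi$ and assume that $X=S+W$ with $S$ symmetric, $W$ skew and $S\xi=0$. The structure $\Phi=(I+\langle\xi,x\rangle X)^*\Phi_0$ has $d\Phi=0$ at the origin, and its Christoffel symbols there are
\[
\Gamma(a)=\langle\xi,a\rangle S+Sa\otimes\xi-\xi\otimes Sa.
\]
By (P3), $\nabla_a\Phi(0)=(\langle\xi,a\rangle X-\Gamma(a))\cdot\Phi_0$ vanishes, that is,
\[
\langle\xi,a\rangle W-Sa\otimes\xi+\xi\otimes Sa\in\g\qquad(a\in\R^n).
\]
Taking $a=\xi$ gives $W\in\g$. As $Sa\perp\xi$, (P4) then gives $Sa=0$ for all $a$.

It remains to consider $X=v\otimes\xi$. We have $\xi\wedge*_Pdy^i=(\sqrt{\det g_P}\,g_P^{-1}\xi)^i\,d^ny$. The derivative of the vector in brackets in the direction $X\cdot\Phi_0$ is $(\mathrm{tr}X-X-X^T)\xi=-v$. Hence $v=0$.
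\end{proof}

For the rest of this section, $\Phi$ is a structure on $Q_8$ with
\begin{equation}\label{small}
|g_\Phi-I|\le\delta .
\end{equation}
No equation is imposed yet. The letter $C$ denotes constants depending only on $\Phi_0$, and not on $\delta$. The number $\delta>0$ is assumed smaller than a constant depending only on $\Phi_0$, which will be decreased finitely many times.

Let $u=(u^1,\dots,u^n)$ be the solution of
\[
d{*_\Phi}du^i=0,\qquad u^i-x^i\in W^{1,2}_0(Q_8).
\]
Testing with $u^i-x^i$ gives $\|Du-I\|_{2,Q_8}\le C\delta$. We call a cube $Q$ {\em admissible} if $Q\subseteq Q_6$ and $r(Q)\le1$.

\begin{lemma}\label{normal}
For every admissible $Q$ there is $T_Q\in\GL$, with $T_Q=I$ if $r(Q)=1$, such that $F_Q:=T_QDu$ satisfies $\|F_Q-I\|_{2,Q}\le C\delta$.
\end{lemma}

\begin{proof}
Let $Q\subseteq Q_8$ and $T\in\GL$, and suppose that $v=Tu$ satisfies $\|Dv-I\|_{2,Q}\le\kappa\le1$. Apply Lemma \ref{linear} to
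\[
w=(dv^i-dx^i)_i,\qquad Lw=(w,*w),\qquad \cE=(0,(*-*_\Phi)dv^i)_i .
\]
Since $\|\cE\|_{2,Q}\le C\delta$, we obtain a matrix $A$ with $|A-I|\le C(\kappa+\delta)$. If $\kappa$ and $\delta$ are small, then $A\in\GL$ and
\[
\|A^{-1}Dv-I\|_{2,\vartheta Q}\le C\vartheta\kappa+C\vartheta^{-n}\delta .
\]
Fix $\vartheta$ with $C\vartheta\le1/2$ and put $\kappa=C_0\delta$. If $C_0$ is large, the right hand side is at most $\kappa$, and $T=I$ satisfies the hypothesis on each $Q(x,1)$ with $x\in Q_6$. By induction the estimate holds on all $Q(x,\vartheta^j)$. Intermediate radii cost a fixed factor.
\end{proof}

\begin{lemma}\label{integr}
We have $\det Du>0$ almost everywhere on $Q_6$. For admissible $Q$, the function $H_Q=|F_Q|+|F_Q^{-1}|$ satisfies $\|H_Q\|_{16n+8,Q}\le C$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality, $|F_{Q'}-I|\le C\delta$ on three quarters of each admissible $Q'$. Thus the set $\{\det Du\le0\}$ has no point of density one in $Q_6$. For $Q'\subseteq Q$ we have $F_Q=(T_QT_{Q'}^{-1})F_{Q'}$. Hence each of the two functions $\log|F_Q^{\pm1}|$ is within $C\delta$ of $m_{Q'}=\log|(T_QT_{Q'}^{-1})^{\pm1}|$ on three quarters of $Q'$, and $m_Q=0$. By (JS),
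\[
|\{x\in Q:|F_Q^{\pm1}|>s\}|\le Cs^{-1/(C\delta)}|Q|\qquad(s>1),
\]
which gives the claim for small $\delta$.
\end{proof}

We can now define the quantities on which the theory is based.

\begin{definition}\label{excess}
Let $\Psi:Q_6\to\cO$ be given by $\Phi=Du^*\Psi$. For admissible $Q$ and $p=1,4$ put
\[
\beta_p(Q)=\min_{P\in\cO}\|\varrho(\Psi,P)\|_{p,Q},\qquad
\gamma(Q)=\min\{\|\tau\|_{2,Q}:\Phi-\tau\mbox{ is closed on }Q\}.
\]
\end{definition}

By the invariance of $\varrho$, we may compute $\beta_p$ on any cube from $\Psi_Q=(T_Q^{-1})^*\Psi$ in place of $\Psi$. We have $\Phi=F_Q^*\Psi_Q$, and therefore
\begin{equation}\label{pointwise}
|N(\Psi_Q)|\le CH_Q^n,\qquad \varrho(\Psi_Q,\Phi_0)\le CH_Q,\qquad \varrho(\Psi_Q,\Phi)\le CH_Q|F_Q-I| .
\end{equation}
The second estimate follows from the polar decomposition, which even gives the bound $C(1+\log H_Q)$. The third is clear where $|F_Q-I|\le1/2$ and follows from the second elsewhere. In particular, $\beta_1(Q)\le\beta_4(Q)\le C$.

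\begin{lemma}\label{step}
For admissible $Q$ and $0<\vartheta\le1/2$,
\[
\beta_1(\vartheta Q)\le C\Big(\vartheta+\vartheta^{-n}\big(\delta+\beta_4(Q)\big)^{1/4}\Big)\beta_4(Q)+C\vartheta^{-n}\gamma(Q).
\]
\end{lemma}

\begin{proof}
Write $F=F_Q$, $H=H_Q$ and $v=T_Qu$. Choose $\tau$ realizing $\gamma(Q)$, and choose $P$ such that $t=\varrho(\Psi_Q,P)$ has $\|t\|_{4,Q}=\beta_4(Q)$. By (\ref{pointwise}), $P$ lies in a fixed compact subset of $\cO$ and $t\le CH$. Fix $r_0>0$ smaller than the injectivity radius of $\cO$. Put $w=\exp_P^{-1}\Psi_Q$ where $t\le r_0$, and $w=0$ elsewhere, so that $|w|\le t$. Let $L=DN(P)$ and $Y=N(\Psi_Q)-N(P)$. Taylor's formula where $t\le r_0$, and (\ref{pointwise}) elsewhere, give
\[
|Y|\le CH^nt,\qquad |Y-Lw|\le CH^nt^2 .
\]

Now $F^*N(\Psi_Q)=(\Phi,*_\Phi dv^1,\dots,*_\Phi dv^n)$ becomes closed when $(\tau,0)$ is subtracted. Also $F^*N(P)$ is closed, being the pullback of constant forms under $v\in W^{1,n}(Q)$. Hence $Lw-\cE$ is closed on $Q$, where
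\[
\cE=(Lw-Y)+(Y-F^*Y)+(\tau,0).
\]
With $s=|F-I|+t\le CH$ we get
\[
|\cE|\le CH^{2n}s\,t+|\tau|\le CH^{2n+1}s^{1/4}\,t+|\tau| .
\]
H\"older's inequality with exponents $8,8,4$ and Lemmas \ref{normal} and \ref{integr} yield
\[
\|\cE\|_{2,Q}\le C\big(\delta+\beta_4(Q)\big)^{1/4}\beta_4(Q)+\gamma(Q).
\]

By Lemma \ref{elliptic} we may apply Lemma \ref{linear} to obtain $w_0$. Projecting $w_0$ onto the closed ball of radius $r_0$ does not increase $|w-w_0|$, so we may assume $|w_0|\le r_0$. Distinguishing again between $t\le r_0$ and $t>r_0$, we find $\varrho(\Psi_Q,\exp_Pw_0)\le C|w-w_0|+Ct^2$. Therefore
\[
\beta_1(\vartheta Q)\le C\vartheta\beta_4(Q)+C\vartheta^{-n}\|\cE\|_{2,Q}+C\vartheta^{-n}\beta_4(Q)^2,
\]
and the claim follows because $\beta_4(Q)\le C$.
\end{proof}

To use this estimate we need $\beta_4$ to be small. Hypothesis (\ref{small}) concerns only the metric and allows $\Phi$ to rotate freely. It is (P2) that controls the rotation.

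\begin{lemma}\label{start}
For admissible $Q$ and $0<\lambda\le1/2$,
\[
\beta_4(\lambda Q)^7\le C\lambda+C\lambda^{-n}(\delta+\gamma(Q)).
\]
\end{lemma}

\begin{proof}
Put $e=\lambda+\lambda^{-n}(\delta+\gamma(Q))$ and let $\tau$ realize $\gamma(Q)$. Since $*_\Phi\Phi=\mu\Phi$, the pair $(\Phi,*\Phi)$ differs from the closed pair $(\Phi-\tau,\mu(\Phi-\tau))$ by at most $C(\delta+|\tau|)$. As $\Phi$ is bounded, Lemma \ref{linear} gives a constant $P\in\F$ with $\|\Phi-P\|_{2,\lambda Q}\le Ce$. Replacing $P$ by a nearest point of $K$ at most doubles $|\Phi-P|$. By (\ref{pointwise}),
\[
t:=\varrho(\Psi_{\lambda Q},P)\le CH_{\lambda Q}|F_{\lambda Q}-I|+C|\Phi-P| .
\]
So $\|t\|_{1,\lambda Q}\le Ce$. Moreover $t\le CH_{\lambda Q}$, so $\|t\|_{8,\lambda Q}\le C$. Now use $\|t\|_4^7\le\|t\|_1\|t\|_8^6$.
\end{proof}

For $x\in Q_4$ and $0<r\le1/2$, let $b_r(x)$ and $\gamma_r(x)$ be the suprema of $\beta_1(Q)$ and of $\gamma(Q)$ over all cubes $Q\ni x$ with $r(Q)\le r$. These cubes are admissible. The main estimate is the following.

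\begin{proposition}\label{decay}
There is $\alpha\in(0,1)$, depending only on $\Phi_0$, such that for $0<r\le1/2$:
\begin{itemize}
\item[(i)] If $|d\Phi|\le1$ on $Q_8$, then $b_r\le Cr^\alpha$ on $Q_2$.
\item[(ii)] If $\Phi-\tau$ is closed on $Q_8$, then $\|b_r\|_{L^8(Q_2)}\le Cr^\alpha+C\|\tau\|_{L^8(Q_8)}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\eta>0$. We claim that there are $\vartheta,\lambda\le1/2$ and $C_\eta$ such that, with $\theta=\vartheta\lambda$ and for $\delta$ small in terms of $\eta$,
\begin{equation}\label{onestep}
\beta_1(\theta Q)\le\eta\,\beta_4(\lambda Q)+C_\eta\gamma(Q)
\end{equation}
for all admissible $Q$. Choose $\vartheta$ with $C\vartheta\le\eta/2$, where $C$ is the constant of Lemma \ref{step}. By Lemma \ref{start} we can choose first $\lambda$ and then $\eps_0>0$ so that
\[
C\vartheta^{-n}(\delta+\beta_4(\lambda Q))^{1/4}\le\eta/2
\]
whenever $\delta\le\eps_0$ and $\gamma(Q)\le\eps_0$. For such cubes, (\ref{onestep}) follows from Lemma \ref{step} applied to $\lambda Q$, since $\gamma(\lambda Q)\le\lambda^{-n/2}\gamma(Q)$. If $\gamma(Q)>\eps_0$, it follows from $\beta_1\le C$.

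Next let $Q\subseteq Q_4$ with $r(Q)\le r$. Choose $P$ realizing $\beta_1(Q)$ and put $f=\varrho(\Psi,P)$. On $Q$ we have $f_Q\le b_r$ and, by the triangle inequality, $f^\#\le2b_r$. Thus (FS) gives
\begin{equation}\label{sharp}
\beta_4(Q)\le C\|b_r\|_{4,Q}.
\end{equation}

Let $2<s\le4$ and $x\in Q_{s-2r}$. Each cube containing $x$ with half side at most $\theta r$ is of the form $\theta Q$, where $r(Q)\le r$ and $x\in\lambda Q\subseteq Q\subseteq Q_s$. By (\ref{onestep}) and (\ref{sharp}),
\[
b_{\theta r}(x)\le C\eta\,\cM_4(1_{Q_s}b_r)(x)+C_\eta\gamma_r(x),
\]
with $C$ independent of $\eta$. We now fix $\eta$ so small that, for $p=8$ and $p=\infty$,
\[
\|b_{\theta r}\|_{L^p(Q_{s-2r})}\le\tfrac12\|b_r\|_{L^p(Q_s)}+C\|\gamma_r\|_{L^p(Q_4)} .
\]
Put $r_j=\theta^j/2$. Since $\theta\le1/4$, we have $\sum2r_j<2$. Starting from $s=4$ and $b_{1/2}\le C$, iteration gives
\[
\|b_{r_j}\|_{L^p(Q_2)}\le C2^{-j}+C\sum_{i<j}2^{i-j}\|\gamma_{r_i}\|_{L^p(Q_4)} .
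\]

In case (i), the Poincar\'e inequality for forms on a cube, $\gamma(Q)\le Cr(Q)\|d\Phi\|_{2,Q}$ (\cite{IL}), gives $\gamma_{r_i}\le C4^{-i}$. In case (ii) we have $\gamma_r\le\cM_2(1_{Q_8}\tau)$. Since $b_r$ is lower semicontinuous and increasing in $r$, both assertions follow with $\theta^\alpha=1/2$.
\end{proof}

\section{Construction of the analytic atlas}

Once a solution is H\"older continuous in harmonic coordinates, standard elliptic theory applies.

\begin{lemma}\label{analytic}
A H\"older continuous structure $\Psi$ on an open subset of $\R^n$ with $dN(\Psi)=(Z(\Psi),0)$ is real analytic.
\end{lemma}

\begin{proof}
Near a given point, where $\Psi$ has the value $P$, let $w$ represent $\Psi$ in an analytic chart of $\cO$, and let $L=DN(P)$. By Lemma \ref{elliptic} and Plancherel's theorem,
\[
\|z\|_{L^2}\le C'\|d(Lz)\|_{H^{-1}}+C'\|z\|_{H^{-1}}\qquad(z\in L^2(\R^n)).
\]
Take $z=\chi\Delta_hw$, where $\chi$ is a cut-off function and $\Delta_h$ a difference quotient. Both $z$ and
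\[
d\big(\chi\Delta_hN(\Psi)\big)=d\chi\wedge\Delta_hN(\Psi)+\chi\Delta_h(Z(\Psi),0)
\]
are bounded in $H^{-1}$, uniformly in $h$. If $h$ and the support of $\chi$ are small, then $|Lz-\chi\Delta_hN(\Psi)|\le\eps|z|$ with $\eps$ as small as we wish, and this error can be absorbed. Hence $w\in W^{1,2}$ near the point.

The equation now reads $\sum_jA_j(w)\partial_jw=B(w)$, where $A_j=dy^j\wedge DN$ and $B$ are analytic. Thus $w$ is a weak solution of
\[
\sum_{i,j}\partial_i\big(A_i(w)^TA_j(w)\,\partial_jw\big)=\sum_i\partial_i\big(A_i(w)^TB(w)\big).
\]
This system has H\"older coefficients and satisfies the Legendre--Hadamard condition, by Lemma \ref{elliptic}. By Schauder theory $w$ is smooth, and smooth solutions of analytic elliptic systems are analytic (\cite{Mor}, Chapter 6).
\end{proof}

\begin{proposition}\label{local}
Let $\Phi$ be a structure on $Q_8$ satisfying (\ref{Z}), (\ref{small}) and $|d\Phi|\le1$. Then $u$ is bi-Lipschitz on $Q_{1/2}$, and $\Phi=u^*\tilde\Phi$ there, where $\tilde\Phi$ is an analytic solution of (\ref{Z}). Moreover, $|T_Q^{\pm1}|\le C$ for all admissible $Q\subseteq Q_2$.
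\end{proposition}

\begin{proof}
By Proposition \ref{decay} (i) and Campanato's criterion, each function $\varrho(\Psi,P)$ has a representative on $Q_2$ with $C^\alpha$-seminorm at most $C$. Letting $P$ run through a countable dense set, we see that $\Psi$ has a representative with $\varrho(\Psi(x),\Psi(y))\le C|x-y|^\alpha$. Since $T_{Q_1}=I$, (\ref{pointwise}) and Lemma \ref{integr} show that $\Psi(Q_2)$ lies in a fixed compact subset of $\cO$. From $g_\Phi=Du^Tg_\Psi Du$ we get $|Du|+|Du^{-1}|\le C$ on $Q_2$. The bound on $T_Q$ follows from Lemma \ref{normal}.

Let $x\ne y$ be points of $Q_{1/2}$, and let $Q\subseteq Q_2$ be the cube with centre $x$ and $y\in\partial Q$. As $F_Q$ is bounded, $\|F_Q-I\|_{2n,Q}\le C\delta^{1/n}$. Morrey's inequality gives
\[
|T_Q(u(x)-u(y))-(x-y)|\le C\delta^{1/n}|x-y|\le\tfrac12|x-y| .
\]
So $u$ is bi-Lipschitz on $Q_{1/2}$, and its image is open by invariance of domain.

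The structure $\tilde\Phi=\Psi\circ u^{-1}$ is H\"older continuous, and $u^*N(\tilde\Phi)=(\Phi,*_\Phi du^1,\dots,*_\Phi du^n)$. Hence $dN(\tilde\Phi)=(Z(\tilde\Phi),0)$, and Lemma \ref{analytic} applies.
\end{proof}

To pass to manifolds, let $g_0$ be a smooth metric on $M$ and suppose $|g_\Phi-g_0|\le\delta/3$. A {\em good chart of scale} $c>0$ is an oriented smooth chart with image $Q_8$ in which $|c^2g_0-I|\le\delta/3$. Rescaled normal coordinates provide such charts about each point for all large $c$. In a good chart we multiply each component of $\Phi$ of degree $k$ by $c^k$, without changing the notation. The result is a structure satisfying (\ref{small}). Equation (\ref{Z}) turns into $d\Phi=c^{-1}Z(\Phi)$, so that $|d\Phi|\le1$ for large $c$. We arrive at the first main result.

\begin{theorem}\label{atlas}
There is $\delta_0>0$, depending only on $\Phi_0$, with the following property. Let $\Phi$ be a structure on $M$ which satisfies (\ref{Z}) in distributions, and suppose that $|g_\Phi-g_0|\le\delta_0$ for some smooth metric $g_0$. Then the topological manifold $M$ has a real analytic atlas, locally bi-Lipschitz compatible with the given one, in which $\Phi$ is analytic. This atlas is unique up to analytic equivalence.

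In particular, this applies to every torsion-free structure with continuous metric, and in the new atlas that metric is an analytic Einstein metric with holonomy in $G$.
\end{theorem}

\begin{proof}
Proposition \ref{local}, applied in good charts, provides a bi-Lipschitz chart about each point in which $\Phi$ is analytic. Consider any two charts with these properties. Their transition map preserves the Dirichlet energy, and hence harmonic functions. Harmonic functions of an analytic metric are analytic and provide local coordinates. So the transition map is analytic, which proves both existence and uniqueness.

A continuous metric is within $\delta_0$ of a smooth one. The last assertion now follows from (P3) and the fact that metrics with holonomy in $G$ are Einstein.
\end{proof}

\begin{examples}\label{examples}
(i) The new atlas need not be $C^1$-compatible with the old one, even for continuous $\Phi$. Let $0\ne X\in\g$ and, near the origin, put $f(x)=R(x)x$ with $R(x)=\exp(X\log\log(1/|x|))\in G$. Then $f$ is bi-Lipschitz and $Df=R\,(I+O(1/|\log|x||))$. So $f^*\Phi_0$ is a continuous torsion-free structure. Its analytic chart $f$ is not differentiable at $0$.

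(ii) Two-sided bounds on the metric cannot replace the hypothesis of Theorem \ref{atlas}. Let $\Sigma$ be a surface of genus two and $p:\Sigma\to T^2$ a branched double cover, given by $(r,\phi)\mapsto(r,2\phi)$ in polar coordinates at the two branch points. The pullback of $\Phi_0$ under $p\times\mathrm{id}:\Sigma\times T^{n-2}\to T^n$ is a torsion-free structure whose metric lies between two multiples of a smooth one. Since $b_1(\Sigma\times T^{n-2})=n+2$, Bochner's theorem excludes a smooth Ricci-flat metric in any atlas. So the conclusion fails for each of the four Ricci-flat types.
\end{examples}

\section{Approximation by smooth structures}

Let $M'$ denote $M$ with the atlas of Theorem \ref{atlas}, let $\Phi'$ be the analytic structure on $M'$, and let $h:M\to M'$ be the identity. In view of Example \ref{examples} (i), we have yet to show that $M$ itself carries a smooth solution. We do this by regularizing $h$ instead of $\Phi$, which keeps both the equation and the algebraic constraint. The argument is modelled on the mollification of almost isometric maps in \cite{Kar}.

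Assume that $M$ is closed. Choose finitely many good charts $\psi_a$ of one large scale such that the sets $\psi_a^{-1}(Q_{1/4})$ cover $M$, and a partition of unity $\chi_a$ subordinate to this cover. With a fixed mollifier $\rho\ge0$ supported in the unit ball, put
\[
S_\eps f=\sum_a\chi_a\cdot\big((f\circ\psi_a^{-1})*\rho_\eps\big)\circ\psi_a .
\]
This operator is given by a smoothing kernel of the kind constructed in \cite{GKSV}, Section 3. The transition maps have almost orthogonal derivatives. So in each of the charts, for $x\in Q_{1/4}$ and small $\eps$, we have $S_\eps f(x)=\int k_\eps(x,y)f(y)\,dy$, where $k_\eps(x,\cdot)$ is a probability density supported in $Q(x,2\eps)$ and bounded by $C\eps^{-n}$.

For Lipschitz $f$ we have, uniformly on $Q_{1/4}$,
\begin{equation}\label{commute}
D(S_\eps f)(x)=\int k_\eps(x,y)Df(y)\,dy+O(\eps).
\end{equation}
Indeed, the terms containing $d\chi_a$ add up to $O(\eps)$ because $\sum d\chi_a=0$. In each remaining term, $Df(y)$ is multiplied by $D\nu(y)^{-1}D\nu(x)=I+O(\eps)$, where $\nu$ is a transition map.

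Choose a smooth embedding $\iota$ of $M'$ in a Euclidean space and a smooth map $\pi$ from a neighbourhood of its image to $M'$ with $\pi\circ\iota=\mathrm{id}$. For small $\eps$ set $h_\eps=\pi\circ S_\eps(\iota\circ h)$.

\begin{theorem}\label{smoothing}
Let $M$ be closed and let $\Phi$ be as in Theorem \ref{atlas}, with $\delta_0$ sufficiently small in terms of $\Phi_0$. For small $\eps$ the maps $h_\eps:M\to M'$ are diffeomorphisms, so that $\Phi_\eps=h_\eps^*\Phi'$ are smooth solutions of (\ref{Z}) on $M$. Furthermore:
\begin{itemize}
\item[(i)] $\Phi_\eps\to\Phi$ in $L^p$ for all $p<\infty$. If $Z=0$, then $\Phi_\eps$ is cohomologous to $\Phi$.
\item[(ii)] If $g_\Phi$ is continuous, then $g_{\Phi_\eps}\to g_\Phi$ uniformly.
\item[(iii)] If $\Phi$ is continuous, then $\Phi_\eps\to\Phi$ uniformly.
\end{itemize}
\end{theorem}

\begin{proof}
Use one of the charts $\psi_a$ on $M$ and the corresponding harmonic chart on $M'$. Then $h$ is represented by $u$, and $h_\eps$ by a map $u_\eps=u+O(\eps)$. Since $D\pi\,D\iota=I$, (\ref{commute}) gives
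\begin{equation}\label{Dueps}
Du_\eps(x)=\int k_\eps(x,y)Du(y)\,dy+O(\eps).
\end{equation}
Let $Q=Q(x,2\eps)$. By Lemma \ref{normal} and the bound on $T_Q$ in Proposition \ref{local},
\[
|T_QDu_\eps(x)-I|\le C\delta+O(\eps)<1 .
\]
So $h_\eps$ is a local diffeomorphism of closed manifolds, hence a covering. It is homotopic to the homeomorphism $h$, and is therefore a diffeomorphism.

By (\ref{Dueps}), $Du_\eps\to Du$ boundedly and at every Lebesgue point. This gives convergence in $L^p$. If $Z=0$, the cohomology class of $\Phi_\eps$ does not depend on $\eps$, so it is that of the limit. This proves (i).

Let $g_\Phi$ be continuous. For $y\in Q$, the distance of $g_{\Psi(x)}^{1/2}\,Du(y)\,g_\Phi(x)^{-1/2}$ from $\mathrm{SO}(n)$ tends to zero with $\eps$, uniformly in $x$ and $y$. The rigidity estimate of \cite{FJM} bounds the $L^2$-distance of a gradient from a single rotation by its $L^2$-distance from $\mathrm{SO}(n)$, with a constant that is uniform on uniformly bi-Lipschitz images of cubes. Hence the mean oscillation of $Du$ on $Q$ tends to zero uniformly. By (\ref{Dueps}), so does $\int k_\eps(x,y)|Du(y)-Du_\eps(x)|\,dy$. It follows that, uniformly in $x$,
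\[
\Phi_\eps(x)=Du_\eps(x)^*\tilde\Phi(u_\eps(x))=\int k_\eps(x,y)\Phi(y)\,dy+o(1),
\]
and in the same way $g_{\Phi_\eps}(x)=\int k_\eps(x,y)g_\Phi(y)\,dy+o(1)$. This proves (ii) and (iii).
\end{proof}

\section{Weak limits}

Since $\cO$ is not convex, a weak limit of structures is in general not a structure. Strong convergence cannot be expected even for exact solutions, which may be pulled back by rapidly oscillating diffeomorphisms. Proposition \ref{decay} (ii) shows that for approximate solutions, too, all oscillation is carried by the maps $u$.

\begin{theorem}\label{limit}
There is $\delta_1>0$, depending only on $\Phi_0$, with the following property. Let $M$ be closed, let $g_0$ be a smooth metric, and let $\Phi_k$ be structures with $|g_{\Phi_k}-g_0|\le\delta_1$ and $d\Phi_k\to0$ in $W^{-1,p}$ for some $p\in(1,\infty)$. Then a subsequence converges weakly$^*$ in $L^\infty$ to a torsion-free structure $\Phi$ with $|g_\Phi-g_0|\le\delta_0$. If $g_{\Phi_k}\to g$ uniformly, then $g_\Phi=g$.
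\end{theorem}

\begin{proof}
The $\Phi_k$ are bounded, so a subsequence has a weak$^*$ limit $\Phi$, which is closed. Let $\tau_k$ be the coexact part of $\Phi_k$ in the Hodge decomposition for $g_0$. Then $\Phi_k-\tau_k$ is closed. By elliptic estimates, $\tau_k$ is bounded in $L^{16}$ and tends to zero in $L^p$. Hence $\tau_k\to0$ in $L^8$.

We work in a good chart with $\delta=3\delta_1$, and let $u_k$ and $\Psi_k$ be the maps of Section \ref{estimates} for $\Phi_k$. Divide $Q_1$ into congruent cubes of half side $r\le1/2$. On each of them replace $\Psi_k$ by a constant realizing $\beta_1$, and call the resulting step function $\Psi_k^r$. By Proposition \ref{decay} (ii),
\[
\limsup_{k\to\infty}\int_{Q_1}\varrho(\Psi_k,\Psi_k^r)\le Cr^\alpha .
\]
For fixed $r$ the values of $\Psi_k^r$ stay in a compact set, because $\int_{Q_1}\varrho(\Psi_k,\Phi_0)\le C$. So a diagonal subsequence of $\Psi_k$ is Cauchy for the distance $\int_{Q_1}\varrho$, and a further subsequence converges almost everywhere to some $\Psi:Q_1\to\cO$.

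Put $B_k=g_{\Psi_k}^{1/2}$ and $B=g_\Psi^{1/2}$. By Lemma \ref{integr} with $Q=Q_1$, the functions $\Psi_k$, $B_k$ and $\det B_k$ are bounded in $L^{16}(Q_1)$. They therefore converge strongly in $L^2$. By the same lemma we may assume that $u_k$ converges weakly in $W^{1,16n}(Q_1)$ to a map $u$. By the weak continuity of minors, all minors of $Du_k$ converge weakly in $L^2$ to those of $Du$. Passing to the limit in $\Phi_k=Du_k^*\Psi_k$ we obtain
\[
\Phi=Du^*\Psi .
\]

For the same reason $A_k=B_kDu_k\to A=BDu$ and $\det A_k\to\det A$ in distributions. Since $A_k^TA_k=g_{\Phi_k}$, it follows that
\[
|A|^2\le1+\delta,\qquad\det A\ge(1-\delta)^{n/2}.
\]
Thus $\det Du>0$, so $\Phi$ takes its values in $\cO$, and $g_\Phi=A^TA$ is within $C\delta$ of $I$. For small $\delta_1$ this gives $|g_\Phi-g_0|\le\delta_0$. If $g_{\Phi_k}\to g$ uniformly, the same argument gives $A^TA\le g$ and $\det(A^TA)=\det g$, whence $g_\Phi=g$.
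\end{proof}

Together with Theorem \ref{smoothing} (ii), this identifies the weak notion of special holonomy with the one obtained by completion.

\begin{corollary}
A continuous metric on a closed manifold is the metric of a measurable torsion-free structure if and only if it is a uniform limit of metrics of smooth torsion-free structures.
\end{corollary}

We close with the existence criterion announced in the abstract. The number $\eps$ in it comes from compactness and is not explicit.

\begin{corollary}
Let $M$ be closed and let $g_0$ be any smooth metric on $M$.
\begin{itemize}
\item[(i)] There is $\eps>0$ such that, if $M$ has a smooth structure $\Phi$ with $|g_\Phi-g_0|\le\delta_1$ and $\|d\Phi\|_{L^1}\le\eps$, then $M$ has a smooth metric with holonomy in $G$.
\item[(ii)] Let $n=7$, and suppose that a class in $H^3(M,\R)$ contains smooth closed $G_2$-structures $\varphi_k$ with $|g_{\varphi_k}-g_0|\le\delta_1$ and $\|d{*_{\varphi_k}}\varphi_k\|_{L^1}\to0$. Then it contains a smooth torsion-free $G_2$-structure. This applies to the class of any solution of the Laplacian flow on $[0,\infty)$ whose metrics eventually stay within $\delta_1$ of $g_0$.
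\end{itemize}
\end{corollary}

\begin{proof}
$L^1$ embeds in $W^{-1,p}$ for $1<p<n/(n-1)$. If (i) failed, $M$ would have no smooth metric with holonomy in $G$ and yet carry a sequence as in Theorem \ref{limit}. Theorem \ref{smoothing}, applied to the limit, gives a contradiction.

In (ii), the weak limit lies in the given class, and so do its smooth approximations, by Theorem \ref{smoothing} (i). Along the Laplacian flow one has $\frac d{dt}\mathrm{Vol}=\frac13\|d{*_\varphi}\varphi\|_{L^2}^2$ (\cite{Br2}). Under our hypothesis the volume is bounded, so the right hand side tends to zero along a sequence of times $t_k\to\infty$.
\end{proof}

\end{document}
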